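\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{sublemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\of}{\subseteq}

\title{If $0^\sharp$ exists, constructible forcing is a collapse or a club followed by semi-Cohen forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{MSC: 03E40, 03E45, 03E55. Keywords: forcing, Silver indiscernibles, strong properness, semi-Cohen algebras.}}

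\begin{abstract}
If $0^\sharp$ exists and $G$ is $V$-generic for a poset in $L$, then $V[G]$ is reached from $V$ in two steps: first a L\'evy collapse or the addition of a club by finite conditions, and then a semi-Cohen forcing. Hence every collapsed cardinal becomes countable, a constructible poset preserving $\omega_1$ is strongly proper and preserves all cofinalities, and every new real is added by a L\'evy collapse. The last property is equivalent to the existence of $0^\sharp$. This extends work in \cite{FMS,Stanley,Zapletal}.
\end{abstract}

\section{Introduction}

Forcing over $L$ is very flexible. One can collapse any interval of cardinals, change the cofinality of $\omega_2$, or add random, dominating or minimal reals. When $0^\sharp$ exists, the same posets act quite differently on $V$. Foreman, Magidor and Shelah \cite{FMS}, in their study of Foreman's maximality principle, proved that every nontrivial poset in $L$ then adds a real over $V$. Stanley \cite{Stanley} improved this: a constructible poset adding no reals over $L$ adds over $V$ a collapse of some uncountable $L$-cardinal to $\omega$.

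Those theorems describe something that constructible forcing must do. They leave open the problem of what it can do. Can a poset in $L$ collapse the true $\omega_2$ while preserving the true $\omega_1$? Can it change a cofinality without collapsing cardinals? Can it preserve $\omega_1$ and add a random real? For posets of size $\omega_1$, Zapletal \cite{Zapletal} gave a complete answer: if every real has a sharp, then the simply definable posets on $\omega_1$ can be classified up to forcing equivalence. I know of no earlier answer for posets of arbitrary size.

The Main Theorem below provides one. Apart from a c.c.c.\ factor closely resembling Cohen forcing, a constructible poset performs a L\'evy collapse or adds a club with finite conditions to the new $\omega_1$, and it does nothing else. All three questions therefore have negative answers.

The proof rests on the following phenomenon. If $M$ is a countable elementary submodel of some $H_\chi$ in $V$, then the ordinals of $M[G]$, up to a bound fixed in advance, form a set in $V$, whether or not the forcing is proper. The reason is that a condition mentions only finitely many Silver indiscernibles. Any further indiscernible that the generic filter singles out could be moved upward, and infinitely many such independent choices would collapse the new $\omega_1$. Moving indiscernibles to vary a condition is a familiar device in this subject. What is new here is its use to capture hulls of $V[G]$ in the ground model.

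The hypothesis cannot be weakened. Section \ref{converse} shows that one consequence of the theorem, concerning only reals, already implies that $0^\sharp$ exists. A different characterization of $0^\sharp$ by forcing, in terms of the existence of $L$-generic filters, is due to Friedman \cite{Friedman}.

Some questions remain. I do not classify the semi-Cohen factor, and it need not be a Cohen algebra. Indeed, the poset used in \cite[Theorem 5.1]{BJZ} to reprove the theorem of Koppelberg and Shelah \cite{KS} is constructible, being defined from the ordinal $\omega_2$ alone, and its completion is semi-Cohen but not Cohen. I also do not know the corresponding theorem for posets in $L[\mu]$ when $0^\dagger$ exists.

\section{The Main Theorem}

Suppose that $\P_0$ is a suborder of $\P$ with the same compatibility relation. A \emph{reduct} of $q\in\P$ to $\P_0$ is a condition $\bar q\in\P_0$ all of whose extensions in $\P_0$ are compatible with $q$. If $q$ forces that the generic filter meets $\P_0$ in a $V$-generic filter, then $q$ has a reduct, since otherwise the conditions incompatible with $q$ are dense in $\P_0$. The suborder is \emph{regular} if every condition has a reduct. Throughout, $\chi$ is a sufficiently large regular cardinal.

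\begin{definition}
A poset is \emph{semi-Cohen} if its countable regular suborders include a club of its countable subsets.
\end{definition}

The notion is due to Fuchino and Jech; see \cite{BJZ}, where uniform density is also required. Such a poset is c.c.c., since any maximal antichain reflects to a countable regular suborder. I allow the trivial poset.

\begin{definition}
For $\delta$ regular and uncountable and $\nu<\delta$, a condition in $\K_{\nu,\delta}$ is a finite set of closed intervals $[\mu,\xi]\of[\nu,\delta)$, one of which is $[\nu,\nu]$, and any two of which are disjoint or have the same left endpoint. The order is reverse inclusion. Each $\K_{\nu,\delta}$ is isomorphic to $\K_\delta=\K_{0,\delta}$.
\end{definition}

This is Baumgartner's forcing to add a club with finite conditions, in the form used by Abraham and Shelah \cite{AS}. The club $C$ consists of the left endpoints. The forcing makes every infinite $\lambda<\delta$ countable: by density some ordinal $\xi+\lambda\cdot\omega$ is in $C$, and then for each $\gamma<\lambda$ there is $n$ with $\min(C\setminus(\xi+\lambda\cdot n))=\xi+\lambda\cdot n+\gamma+1$.

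I use two standard facts, for which see \cite{Jech}.

\begin{fact}\label{collapse}
A nontrivial extension by a forcing of size $\lambda$ in which $\lambda$ is countable is an extension by $\Coll(\omega,\lambda)$.
\end{fact}

\begin{fact}\label{quotient}
Suppose that $p\in\P$ forces that $\dot g$ is $V$-generic for $\A$. Let $G\ni p$ be generic and let $g=\dot g^G$. The \emph{quotient} $\Q$ consists of those $q\leq p$ such that each $c\in g$ is forced into $\dot g$ by some extension of $q$. Then $G\cap\Q$ is $V[g]$-generic for $\Q$. Conversely, every $V[g]$-generic filter on $\Q$ generates a $V$-generic filter on $\P$ that gives $\dot g$ the value $g$.
\end{fact}

\begin{maintheorem}
Suppose that $0^\sharp$ exists, that $\P\in L$, and that $G\of\P$ is $V$-generic. Let $\delta=\omega_1^{V[G]}$. Then $V[G]=V[g][H]$, where $H$ is generic over $V[g]$ for a poset that is semi-Cohen in $V[g]$, and $g$ is generic over $V$ for one of the following:
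\begin{enumerate}
\item the trivial forcing, with $\delta=\omega_1^V$;
\item $\Coll(\omega,\lambda)$, with $\delta=\lambda^+$ in $V$;
\item $\Coll(\omega,{<}\delta)$, with $\delta$ weakly inaccessible in $V$;
\item $\K_\delta$.
\end{enumerate}
\end{maintheorem}

\begin{proof}
I begin by replacing $\P$ with a convenient equivalent forcing. Let $\B$ be the Boolean completion of $\P$ in $L$. Fix a regular $\theta>|\B|^++\omega_1$ with $\B\in L_\theta$, so that $\delta<\theta$. The Silver indiscernibles $\langle i_\alpha\mid\alpha<\theta\rangle$ generate $L_\theta$. For a Skolem term $t$ and a finite $a\of\theta$, let $t[a]$ be the value of $t$ at the indiscernibles indexed by $a$, in increasing order. Fix a finite $e$ with $0\in e$ such that $\B$ has the form $t[e]$.

From now on, a condition in $\P$ is a pair $p=(t,a)$ with $e\of a$ whose \emph{value} $t[a]$ is a nonzero element of $\B$. Write $\supp p=a$, and let $q\leq p$ if $\supp q\supseteq\supp p$ and the value of $q$ is below that of $p$. Terms may have dummy variables, so supports can be enlarged freely, and evaluation is a dense embedding onto $\B^+$. Compatible conditions have a meet $p\wedge q$, supported on the union of their supports. Let $\P_Y$ consist of the conditions supported in $Y$.

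An order-preserving partial map $\pi$ on $\theta$ that fixes $e$ pointwise acts on conditions by $\pi(t,a)=(t,\pi[a])$. By indiscernibility, this action preserves being a condition, the order, compatibility and meets. Two conditions have the \emph{same type over} $x\supseteq e$ if such a map, fixing $x$ pointwise, sends one to the other. Over a finite set there are countably many types.

Let $x$ range over finite subsets of $\theta$ that include $e$. For each type over $x$ realized in $G$, consider its realization in $G$ with lexicographically least support. Write
$$x\to\alpha$$
if $\alpha$ is in the support of one of these least realizations. For each $x$ there are countably many such $\alpha$. A condition $q$ \emph{certifies} $x\to\alpha$ if $x\of\supp q$ and there is $p\geq q$ with $\alpha\in\supp p$ such that $q$ is incompatible with every condition of the same type as $p$ over $x$ having lexicographically smaller support. Certificates persist to stronger conditions, and $x\to\alpha$ holds exactly when some member of $G$ certifies it.

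A \emph{run} is an interval $[\omega\cdot\eta,\omega\cdot\eta+\omega)$. A \emph{shift} is an order-preserving map that is defined on a finite union of runs including $e$, sends each of these onto a run, and fixes $e$.

\begin{sublemma}\label{shift}
Let $\pi$ be a shift defined on $\supp q$.
\begin{enumerate}
\item The restriction of $\pi^{-1}$ to $\supp\pi q$ extends to an order-preserving map on any larger finite set.
\item If $q$ certifies $x\to\alpha$, then $\pi q$ certifies $\pi[x]\to\pi(\alpha)$.
\end{enumerate}
\end{sublemma}

\begin{proof}
For (1), use $\pi^{-1}$ on the new points in the range of $\pi$. Any other new point lies above a last run of that range, because the first run is fixed. Send it into the preimage of that run, above the finitely many points already used.

For (2), let $p$ witness the certificate. Suppose that $r$ has the same type as $\pi p$ over $\pi[x]$, has smaller support, and is compatible with $\pi q$. By (1) we can carry $r$ back to a condition having the same type as $p$ over $x$, with smaller support and compatible with $q$. This is a contradiction.
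\end{proof}

Call $Y\of\theta$ \emph{full} if $e\of Y$ and $Y$ is a union of intervals $[\omega^2\cdot\eta,\omega^2\cdot\eta+\omega^2)$. Call it \emph{closed} if $x\of Y$ and $x\to\alpha$ imply $\alpha\in Y$.

\begin{sublemma}\label{generic}
If $Y\in V$ is full and closed, then $G\cap\P_Y$ is $V$-generic for $\P_Y$.
\end{sublemma}

\begin{proof}
It is a filter, because $\P_Y$ is closed under meets. Suppose that it misses a dense $D\of\P_Y$ in $V$, and choose $p\in G$ incompatible with every member of $D$. Let
$$x=\{\min(Y\setminus\alpha)\mid\alpha\in\supp p,\ Y\setminus\alpha\neq\emptyset\}.$$
Call this the \emph{ceiling} of $p$ in $Y$. The position of a point of $Y$ relative to $x$ determines its position relative to $\supp p$. So conditions in $\P_Y$ with the same type over $x$ have the same type over $\supp p$. In particular, any condition in $\P_Y$ with the same type over $x$ as a member of $D$ is incompatible with $p$.

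The conditions with the same type over $x$ as a member of $D$ are dense in $\P$. To see this, take $r$ with $x\of\supp r$. Let $\pi$ fix the runs meeting $x$ and pack the other runs meeting $\supp r$ to the left, so that each follows the preceding one immediately. Since $Y$ is full, $\pi r\in\P_Y$. Extend $\pi r$ into $D$, and carry this extension back below $r$ by Lemma \ref{shift}(1).

Thus $G$ realizes one of these types. The least realization lies in $\P_Y$, since $Y$ is closed, and so it is incompatible with $p\in G$. This is absurd.
\end{proof}

Now divide $\theta$ into \emph{blocks} $[\delta\cdot\eta,\delta\cdot\eta+\delta)$. For $\xi<\delta$, the \emph{height} of $\delta\cdot\eta+\xi$ is $\xi$. For $M\prec H_\chi$ with $\theta\in M$ and $X\of\theta$, let $M(X)$ be the set of values of functions in $M$ at finite tuples from $X$. This is again an elementary submodel of $H_\chi$. The next lemma is the central step.

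\begin{sublemma}\label{hull}
In $V$, let $M\prec H_\chi$ be countable and contain $\P,\theta,e,\delta$. Then $X=M[G]\cap\theta$ belongs to $V$. If $N=M(X)$, then $|N|^V<\delta$, the filter $G\cap N$ is $V$-generic for $\P\cap N$, and $N$ is countable in $V[G\cap N]$.
\end{sublemma}

\begin{proof}
For the moment, let $X$ instead be the least subset of $\theta$ closed under these rules:
\begin{enumerate}
\item[(a)] apply a function $\theta^n\to\theta$ belonging to $M$, where $n\geq0$;
\item[(b)] pass from an ordinal below $\delta$ to a smaller one;
\item[(c)] pass from the elements of $x$ to $\alpha$, when $x\to\alpha$.
\end{enumerate}
Then $X\of M[G]$, so $X\cap\delta$ is a limit ordinal $\beta<\delta$. Let $p\in G$ force that $\dot X\cap\delta=\beta$, where $\dot X$ is the canonical name. Let $s$ be the finite set of first points of the blocks that meet both $X$ and $\supp p$. Let $X'$ be the closure of $s\cup\beta$ under (a). Then $X'\in V$ and $X'\of X$.

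Suppose that $X'\neq X$, and take a shortest derivation of an ordinal $\alpha\notin X'$. All its earlier entries are in $X'$, and its last step must be an instance $x\to\alpha$ of (c). Let $B$ be the block of $\alpha$. If $B$ met $X'\cup\supp p$, then its first point would be in $X'$. Since $\hgt(\alpha)<\beta$, this would give $\alpha\in X'$. So $B$ misses $X'\cup\supp p$.

Choose $q\leq p$ certifying all instances of (c) in the derivation. Let $\pi$ change each height $\xi$ in $B$ to $\beta+\xi$, and fix everything outside $B$. Then $\pi q\leq p$. By Lemma \ref{shift}, the condition $\pi q$ certifies the earlier instances unchanged, and it certifies $x\to\pi(\alpha)$. So it forces $\pi(\alpha)$, and hence $\hgt(\pi(\alpha))$, into $\dot X$. This height is at least $\beta$, contrary to the choice of $p$. Therefore $X=X'\in V$.

The set $X$ is full and closed, and $N=M(X)$ satisfies $N\cap\theta=X$ and $\P\cap N=\P_X$. So $G\cap N$ is generic by Lemma \ref{generic}. Consequently, every name in $M$ for an ordinal is decided by a member of $G\cap N$, with value in $N$. This shows both that $X=M[G]\cap\theta$ and that $X$, and hence $N$, is countable in $V[G\cap N]$. In particular $|N|^V<\delta$.
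\end{proof}

\begin{sublemma}\label{reals}
Let $f\in V[G]$ be an $\omega$-sequence of ordinals. Its range is covered by a set in $V$ of size less than $\delta$. If $f\notin V$, then $f\in V[h]$ for some $h\in V[G]$ that is $V$-generic for $\Coll(\omega,\lambda)$, where $\lambda<\delta$.
\end{sublemma}

\begin{proof}
Apply Lemma \ref{hull} with a name for $f$ in $M$. The range of $f$ is included in $N$, and $f\in V[G\cap N]$. Now use Fact \ref{collapse}.
\end{proof}

\begin{sublemma}\label{finite}
There is a finite union $Z$ of blocks such that whenever $x\to\alpha$, either $\alpha\in Z$ or the block of $\alpha$ meets $x$.
\end{sublemma}

\begin{proof}
Otherwise there are instances $x_n\to\alpha_n$, for $n<\omega$, with the $\alpha_n$ in distinct blocks $B_n$ and $x_n\cap B_n=\emptyset$. Cover $\bigcup_nx_n$ by a set $X\in V$ of size less than $\delta$. Since $X$ is countable in $V[G]$, there are $p\in G$ and a limit $\beta<\delta$ such that $p$ forces $\hgt(\alpha)<\beta$ whenever $x\of X$ and $x\to\alpha$. Choose $n$ with $B_n\cap\supp p=\emptyset$, and choose $q\leq p$ certifying $x_n\to\alpha_n$. Raising the heights in $B_n$ by $\beta$ gives a contradiction, as in Lemma \ref{hull}.
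\end{proof}

Fix $p^*\in G$ forcing that $\delta=\omega_1$ and that $Z$ is as in Lemma \ref{finite}. We may assume that $p^*$ decides whether $\{\alpha\mid\hgt(\alpha)<\beta\}$ is closed for all sufficiently large multiples $\beta<\delta$ of $\omega^2$, and if so, that it decides a threshold. Enlarge $Z$ to include $\supp p^*$. Let $\beta_0<\delta$ be a multiple of $\omega^2$ above all heights in $\supp p^*$, and above the threshold if there is one. For the rest of the proof, all conditions lie below $p^*$.

For $\nu<\delta$, define
$$\beta_\nu=\beta_0+\omega^2\cdot\nu,\qquad T_\nu=\{\alpha\mid\hgt(\alpha)<\beta_\nu\},\qquad \P_\nu=\P_{T_\nu}.$$
The $\P_\nu$ form a continuous increasing chain with union $\P$. Let $C$ be the set of $\nu$ for which $T_\nu$ is closed. There are two cases. In the \emph{collapse case}, $p^*$ forces $C=\delta$. In the \emph{club case}, it forces that $\delta\setminus C$ is unbounded.

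\begin{sublemma}\label{club}
The condition $p^*$ forces that $C$ is a club in $\delta$. It also forces that $G\cap\P_Y$ is $V$-generic whenever $Y=U$ or $Y=U\cap T_\nu$, where $U\in V$ is a union of blocks including $Z$ and $\nu\in C$.
\end{sublemma}

\begin{proof}
The sets $Y$ mentioned are full and closed, so the second assertion follows from Lemma \ref{generic}. Clearly $C$ contains its limit points below $\delta$.

For unboundedness, let $U$ consist of the blocks of $Z$ and those finitely many places after them. Each $U\cap T_\nu$ is countable in $V[G]$, and their union is closed. So $U\cap T_\nu$ is closed for unboundedly many $\nu$. I claim that each such $\nu$ is in $C$.

Since $U$ is forced to be closed, the relation $x\to\alpha$ for $x\of U$ can always be computed from the generic filter $G\cap\P_U$. Hence some $r\in G\cap\P_U$ forces that $U\cap T_\nu$ is closed, over $\P_U$ and therefore over $\P$. Suppose that $x\of T_\nu$ and that $q\leq r$ certifies $x\to\alpha$. Let $\pi$ fix the blocks meeting $\supp r$ and pack the other blocks meeting $\supp q$ to the left, keeping all heights. Then $\pi q\leq r$ certifies $\pi[x]\to\pi(\alpha)$, and $\pi[x]\of U\cap T_\nu$. Thus $\hgt(\alpha)=\hgt(\pi(\alpha))<\beta_\nu$, as required.
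\end{proof}

I now extract the first factor, starting with the club case. Call an interval $[\mu,\xi]$ \emph{correct} if $C\cap[\mu,\xi]=\{\mu\}$, and call a set of intervals correct if all its members are.

\begin{sublemma}\label{free}
Let $q\in\P_\nu$.
\begin{enumerate}
\item Some extension of $q$ in $\P_{\nu+1}$ forces $\nu\in C$.
\item In the club case, for each $\mu\geq\nu$ some extension of $q$ in $\P_{\mu+1}$ forces $C\cap[\nu,\mu]=\emptyset$.
\item If $c$ is a finite set of closed intervals included in $[0,\nu)$, and some extension of $q$ forces $c$ to be correct, then some extension in $\P_\nu$ does so.
\end{enumerate}
\end{sublemma}

\begin{proof}
Say that $x\to\alpha$ \emph{crosses} $\zeta$ if $x\of T_\zeta$ and $\alpha\notin T_\zeta$. Thus $\zeta\notin C$ exactly when some true instance crosses $\zeta$.

All three parts use one construction. Suppose that $r\leq q$ and $\xi,\mu\geq\nu$. Choose a limit ordinal $\sigma<\beta_\nu$ above all those heights in $\supp r$ that are less than $\beta_\nu$. Define a shift $\pi$ on the runs meeting $\supp r$, separately in each block, as follows. Runs below height $\sigma$ stay fixed. Runs with heights in $[\beta_\nu,\beta_\xi)$ go to consecutive runs starting at height $\sigma$. The remaining runs go to consecutive runs starting at height $\beta_\mu$. Then $\pi r\leq q$ and $\pi r\in\P_{\mu+1}$.

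When $\mu=\nu$, every $r'\leq\pi r$ can be carried back below $r$ by a shift $\rho$ extending $\pi^{-1}$ with the following properties: it preserves blocks, it fixes the points of height below $\sigma$, it keeps all other points at height at least $\sigma$, and
$$\alpha\in T_\nu\iff\rho(\alpha)\in T_\xi.$$
Indeed, no new run lies inside either group of consecutive runs. The new runs after the first group can be placed below height $\beta_\xi$, since $\beta_\xi$ is a multiple of $\omega^2$. Those after the second group can be placed higher in the block.

For (1), take $r\leq q$ forcing some $\xi\geq\nu$ into $C$, and let $\mu=\nu$. If an extension of $\pi r$ certified an instance crossing $\nu$, then its image under $\rho$ would extend $r$ and certify an instance crossing $\xi$. So $\pi r$ forces $\nu\in C$.

For (2), take $r\leq q$ certifying an instance that crosses some $\xi\geq\nu$. Then $\pi r$ certifies an instance crossing every point of $[\nu,\mu]$.

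For (3), let $r\leq q$ force $c$ to be correct. The points crossed by one instance form an open set, and ordinal intervals $(\zeta,\zeta']$ are compact. So we may assume that $r$ certifies finitely many instances that together cross all points of the intervals of $c$ other than their left endpoints. Let $\mu=\nu$, choose $\xi$ with $r\in\P_\xi$, and choose $\sigma$ above $\beta_\zeta$ for every endpoint $\zeta$ in $c$. Then $\pi r\in\P_\nu$, and the shifted instances still cross the required points. No extension of $\pi r$ certifies an instance crossing a left endpoint, since $\rho$ would turn it into such an extension of $r$.
\end{proof}

\begin{sublemma}\label{clubgeneric}
In the club case, for each $\nu\in C$ the correct conditions of $\K_{\nu,\delta}$ form a $V[G\cap\P_\nu]$-generic filter.
\end{sublemma}

\begin{proof}
They clearly form a filter. To see that the product filter is generic, it suffices to prove the following by induction on $\xi\geq\nu$. If $q\in\P_{\xi+1}$ forces $\nu\in C$, then there are $\bar q\in\P_\nu$ and $c\in\K_{\nu,\delta}$, with intervals inside $[\nu,\xi]$, such that for all $r\leq\bar q$ in $\P_\nu$ and all $d\leq c$, some common extension of $q$ and $r$ forces $d$ to be correct.

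The set $C\cap[\nu,\xi]$ has a largest element. By Lemma \ref{free}(3), we may therefore assume that $q$ forces some $[\mu,\xi]$ to be correct, with $\mu\geq\nu$. Since $q$ forces $\mu\in C$, it has a reduct $q^-\in\P_\mu$.

If $\mu=\nu$, let $\bar q=q^-$ and $c=\{[\nu,\nu],[\nu,\xi]\}$. If $\mu>\nu$, use Lemma \ref{free}(3) to strengthen $q^-$ within $\P_\mu$ so that it forces $\nu\in C$. The induction hypothesis applies to $q^-$ and gives $\bar q$ and $c^-$, with the intervals of $c^-$ below $\mu$. Let $c=c^-\cup\{[\mu,\xi]\}$.

Let $r$ and $d$ be given. The intervals of $d$ that begin below $\mu$ also end below $\mu$. Some $r_1\leq r,q^-$ in $\P_\mu$ forces them to be correct: if $\mu=\nu$ take $r_1=r$, and otherwise use the induction hypothesis and Lemma \ref{free}(3). Then $r_1\wedge q$ is a condition in $\P_{\xi+1}$. The remaining intervals of $d$ begin at $\mu$ or above $\xi$. Make the maximal ones correct from left to right, using parts (1) and (2) of Lemma \ref{free}. After an interval ending at $\zeta$ has been treated, the condition is in $\P_{\zeta+1}$, so the process can continue.
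\end{proof}

In the collapse case every $\P_\nu$ is regular in $\P$. If $\delta=\omega_1^V$, no first factor is needed. If $\delta=\lambda^+$ with $\lambda$ uncountable, apply Lemma \ref{reals} to a map of $\omega$ onto $\lambda$ to obtain a $V$-generic filter on $\Coll(\omega,\lambda)$. For the remaining possibility I adapt the argument of \cite[Theorem 4.8]{BJZ}.

\begin{sublemma}\label{levy}
In the collapse case, suppose that $\delta$ is a limit cardinal of $V$. Then there is a name for a $V$-generic $g\of\Coll(\omega,{<}\delta)$ such that, for all $\nu$ in some club of $V$, the part of $g$ on $[\nu,\delta)$ is forced to be generic over $V[G\cap\P_\nu]$.
\end{sublemma}

\begin{proof}
Each $\P_\nu$ is $|\beta_\nu|^+$-c.c. Indeed, any maximal antichain reflects to some $\P_{U\cap T_\nu}$, where $U\supseteq Z$ consists of at most $|\beta_\nu|$ blocks, and this suborder is regular by Lemma \ref{club}. In the same way, $\P$ is $\delta$-c.c. Hence there is a continuous increasing sequence $\langle\nu_i\mid i<\delta\rangle$ such that $\P_{\nu_{i+1}}$ makes $|\beta_{\nu_i}|^+$ countable. That cardinal is preserved by $\P_{\nu_i}$, so the quotient between the two stages has an antichain of that size.

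For $i=\omega\cdot\xi+n$, we can therefore choose a $\P_{\nu_{i+1}}$-name $\ell_i$ for an ordinal below $1+\xi$, such that every condition in $\P_{\nu_i}$ is compatible with every value. The finite assignments of values to the $\ell_i$ form a copy of $\Coll(\omega,{<}\delta)$. It suffices to show that $\langle\ell_i\mid i\geq j\rangle$ is generic over $V[G\cap\P_{\nu_j}]$ for every $j$.

By induction on $k\geq j$, I find for each $q\in\P_{\nu_k}$ a condition $\bar q\in\P_{\nu_j}$ and a finite assignment $c$ on $[j,k)$ with this property: for all $r\leq\bar q$ in $\P_{\nu_j}$ and all finite assignments $d\supseteq c$ on $[j,\delta)$, some common extension of $q$ and $r$ forces the values in $d$. For $k=j$ take $\bar q=q$, and prescribe the values in increasing order. Limit stages follow from continuity. For $k=i+1$, strengthen $q$ in $\P_{\nu_k}$ to decide $\ell_i$, apply the induction hypothesis to a reduct $q^-\in\P_{\nu_i}$, and add the decided value to the resulting assignment. Given $r$ and $d$, some extension of $r\wedge q^-$ forces the values of $d$ below $i$. It can be taken in $\P_{\nu_i}$, since only $\P_{\nu_i}$-names are involved. Meet it with $q$, and prescribe the values above $i$ in increasing order.
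\end{proof}

In each case we now have a poset $\A$ from the list in the theorem, and a condition $p\in G$ forcing that a name $\dot g$ is $V$-generic for $\A$. In the club case, take $\A=\K_{\nu^*,\delta}$, where $p$ forces $\nu^*\in C$, and let $g$ consist of the correct conditions. Always $\delta=\omega_1^{V[g]}$. Let $C_1$ be $C\setminus\nu^*$ in the club case and $\delta$ otherwise, so that $C_1$ is a club in $V[g]$. Let $\Q$ be the quotient from Fact \ref{quotient}. Two conditions are compatible in $\Q$ exactly when their meet is in $\Q$. It remains to prove that $\Q$ is semi-Cohen.

\begin{sublemma}\label{groundmodels}
In $V$, let $N\prec H_\chi$ have size less than $\delta$ and contain the ground model objects chosen above. If $N\cap\delta=\nu\in C_1$, then $\Q\cap N$ is regular in $\Q$.
\end{sublemma}

\begin{proof}
Let $H\of\P$ be generated by any $V[g]$-generic filter on $\Q$. We have $\beta_\nu=\nu$, and $N\cap\theta$ has the form $U\cap T_\nu$. So $H\cap N$ is $V$-generic by Lemma \ref{club}. The filter $g$ splits into $g\cap N$ and its part $g^+$ on $[\nu,\delta)$, the latter being trivial when $|\A|<\delta$. By Lemmas \ref{clubgeneric} and \ref{levy}, the filters $g^+$ and $H\cap N$ are mutually generic.

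By elementarity, $\dot g$ restricts to a $(\P\cap N)$-name for a generic filter on $\A\cap N$. This amounts to a first-order statement about the two posets and the name, so it remains true over $V[g^+]$. Apply Fact \ref{quotient} over that model. It shows that $H\cap N$ is generic over $V[g^+][g\cap N]=V[g]$ for a suborder $\Q_N$ of $\P\cap N$, and $\Q_N$ includes $\Q\cap N$.

Below $p$, the filter $H\cap N$ is included in the set $\Q\cap N\in V[g]$. Some $r\in H\cap N$ forces this over $\Q_N$, and so $\Q_N$ and $\Q\cap N$ agree below $r$. Thus $H$ meets every dense subset of $\Q\cap N$ in $V[g]$. Since $H$ was arbitrary, the suborder is regular.
\end{proof}

The models in Lemma \ref{groundmodels} all lie in $V$, and they need not form a club in $V[g]$. One more use of indiscernibility removes this restriction.

\begin{sublemma}
The poset $\Q$ is semi-Cohen in $V[g]$.
\end{sublemma}

\begin{proof}
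In $V$, take an elementary submodel of $H_\chi$ of size $\delta$ that includes $\delta$ and contains the chosen objects. Let $U$ be its intersection with $\theta$. This is a union of blocks including $Z$, so $\P_U$ is regular. For each $c\in\A$, the conditions in $\P_U$ deciding whether $c\in\dot g$ are therefore predense. It follows that $q\leq p$ lies in $\Q$ exactly when, for each $c\in g$, it is compatible with a member of $\P_U$ forcing $c\in\dot g$. Thus membership in $\Q$ depends only on the type over $U$.

Still in $V$, let $M\prec H_\chi$ be countable and contain the chosen objects, $U$, and a bijection $b:\delta\to U$. In $V[g]$, the countable sets $Y\of\theta$ that are closed under the functions $\theta^n\to\theta$ in $M$ and satisfy $Y\cap\delta\in C_1$ form a club. I claim that $\Q\cap\P_Y$ is regular for each such $Y$.

Let $\nu=Y\cap\delta$. Given $q\in\Q$, let $x$ be its ceiling in $Y$, and let $N=M(x\cup\nu)$. Then $N\in V$, $N\cap\theta\of Y$ and $N\cap\delta=\nu$. By Lemma \ref{groundmodels}, $q$ has a reduct $\bar q$ to $\Q\cap N$.

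Suppose that $r\leq\bar q$ lies in $\Q\cap\P_Y$. The type of $r$ over $U$ is described by its type over its ceiling in $U$. That ceiling is included in $Y\cap U=b[\nu]\of N$. By elementarity, some $r'\in N$ has the same type as $r$ over $U\cup x\cup\supp\bar q$. Then $r'\in\Q$ and $r'\leq\bar q$, so $r'\wedge q\in\Q$. Since $r$ and $r'$ are both supported in $Y$, they also have the same type over $U\cup\supp q$. Hence $r\wedge q\in\Q$. So $\bar q$ is a reduct of $q$ to $\Q\cap\P_Y$.
\end{proof}

This completes the proof of the Main Theorem.
\end{proof}

The proof used only the indiscernibles and the countability of the set of Skolem terms. So the theorem and its consequences below hold equally for posets in $L[z]$, when $z$ is a real and $z^\sharp$ exists.

\section{Consequences of the Main Theorem}

In this section assume that $0^\sharp$ exists, that $\P\in L$, that $G\of\P$ is $V$-generic, and that $\delta=\omega_1^{V[G]}$. The effect on cardinals is determined by $\delta$ alone.

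\begin{corollary}
Every cardinal of $V$ either remains a cardinal or becomes countable in $V[G]$. Every regular cardinal of $V$ either remains regular or becomes countable. In particular, if $\omega_1$ is preserved, then so are all cardinals and cofinalities.
\end{corollary}

\begin{proof}
The ordinals below $\delta$ become countable, and $\delta$ is regular in $V[G]$. The first factor has size at most $\delta$, and the second is c.c.c.
\end{proof}

Following Hamkins \cite{Hamkins}, the extension has the \emph{$\delta$ cover property} if each of its sets of ordinals of size less than $\delta$ is included in a set of size less than $\delta$ in $V$. It has the \emph{$\delta$ approximation property} if a set of ordinals $A\in V[G]$ lies in $V$ whenever $A\cap a\in V$ for all $a\in V$ of size less than $\delta$. The passage from generic traces to approximation in the next proof is Mitchell's \cite{Mitchell}.

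\begin{corollary}\label{approx}
The extension $V\of V[G]$ has the $\delta$ approximation and cover properties.
\end{corollary}

\begin{proof}
The cover property is part of Lemma \ref{reals}. Suppose that all the intersections $A\cap a$ are in $V$, and apply Lemma \ref{hull} with a name $\dot A\in M$. The set $A\cap N$ lies in $V$ and is computed from the generic filter $G\cap N$. So some $r\in G\cap N$ decides it over $\P\cap N$. No two extensions of $r$ in $N$ can then disagree about whether an ordinal of $N$ belongs to $\dot A$. By elementarity $r$ decides all of $\dot A$, and so $A\in V$.
\end{proof}

The theorem of Foreman, Magidor and Shelah now follows, together with a description of all the new reals.

\begin{corollary}\label{newreals}
If $V[G]\neq V$, then $V[G]$ contains a Cohen real over $V$. Every new real lies in an intermediate extension of $V$ by some $\Coll(\omega,\lambda)$. If $\omega_1$ is preserved, then every new real lies in an extension by one Cohen real, and so no real is random or dominating over $V$.
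\end{corollary}

\begin{proof}
If $V[G]\neq V$, then by Corollary \ref{approx} some set of size less than $\delta$ in $V$ has a new subset. This subset is countable in $V[G]$, so there is a new $\omega$-sequence of ordinals. All the assertions now follow from Lemma \ref{reals}, since $\Coll(\omega,\lambda)$ adds a Cohen real, and is Cohen forcing when $\lambda$ is countable.
\end{proof}

A poset is \emph{strongly proper} if for club many countable $N\prec H_\chi$, every condition in $N$ has an extension forcing that $G\cap N$ is $V$-generic for $\P\cap N$.

\begin{corollary}
Every constructible poset that forces $\omega_1$ to be preserved is strongly proper.
\end{corollary}

\begin{proof}
It is enough to consider the equivalent poset used in the Main Theorem. Let $N$ be countable and contain this poset, $\theta$ and $e$. Below any condition in $N$, elementarity provides $p^*$, $Z$ and $\beta_0$ in $N$ as in that proof, with $\delta=\omega_1$. Let $\nu=N\cap\omega_1$. By Lemma \ref{free}(1), some extension of $p^*$ forces $\nu\in C$. Since $N\cap\theta$ has the form $U\cap T_\nu$, Lemma \ref{club} shows that this extension forces $G\cap N$ to be generic.
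\end{proof}

\section{The Case Where $0^\sharp$ Does Not Exist}\label{converse}

Without $0^\sharp$, the description of the new reals always fails. I use the consequence of Jensen's covering theorem that $L$ then computes the successor of every singular cardinal correctly; see \cite{Jech}.

\begin{theorem}
The following are equivalent.
\begin{enumerate}
\item $0^\sharp$ exists.
\item Whenever $G$ is $V$-generic for a poset in $L$, every real in $V[G]\setminus V$ belongs to $V[k]$ for some $k\in V[G]$ that is $V$-generic for a poset $\Coll(\omega,\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{newreals} gives one direction. Suppose that $0^\sharp$ does not exist. Let $\lambda=\aleph_\omega$ and $\kappa=\lambda^+=(\lambda^+)^L$. In $L$, form the following three-step iteration. First add $h\of\Coll(\omega,\lambda)$. Next add $A\of\kappa$ by finite partial characteristic functions. Finally, use an almost disjoint family of $\kappa$ subsets of $\omega$ in $L[h]$ to code $A$ by a real, with the $\sigma$-centered forcing of Jensen and Solovay \cite{JS}.

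Each factor has finite conditions and the same definition over $V$ as over $L$. So forcing over $V$ with this constructible poset performs the same three steps. The last two are c.c.c., and hence $\kappa=\omega_1^{V[G]}$. Let $z$ be a real coding both $h$ and the last generic real. Then $A\in L[z]$, and $z\notin V$.

Suppose that $z\in V[k]$ as in (2). Since $\kappa$ is preserved, $|\mu|\leq\lambda$. The set $A\in V[k]$ has size $\kappa$, so a single condition in $k$ forces $\kappa$ many ordinals into a name for $A$. Thus $A$ has an infinite subset in $V$. This is impossible, because $A$ was added by finite conditions.
\end{proof}

\end{document}
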